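\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand\cS{{\mathcal S}}
\newcommand\RR{{\mathbb R}}
\newcommand\emin{\epsilon_{\min}}
\begin{document}
\begin{frontmatter}
\title{Ensemble Inequivalence: An Exact Criterion for Long-range Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems with non-integrable interactions are expected to have inequivalent
ensembles at first order transitions. We prove this for every lattice
ferromagnet with finitely many real spin values, an arbitrary one-body
potential and couplings $r^{-\alpha}$, $0\le\alpha<d$, with free or periodic
boundary conditions. We first construct an analytic Landau function of
finitely many variables for which the max--min formula of Leyvraz and Ruffo
is exact, even in inhomogeneous phases. We then show that the microcanonical
entropy lies strictly below the canonical one at all but finitely many
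energies of every latent heat interval. Finally, for order--disorder
transitions in a ball or on a ring, we compute the difference as
$\alpha\to d$. It is proportional to $d-\alpha$ and has a universal shape.
The specific heat is negative across the coexistence region and diverges as
$(d-\alpha)^{-1}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
When a pair potential decays as $r^{-\alpha}$ with $\alpha$ below the
dimension $d$, the energy is not additive, and the microcanonical entropy
$S_m$ may differ from the canonical entropy $S_c$. This has long been
associated with first order transitions~\cite{Thirring,Gross}, and has been
verified in solvable models~\cite{BMR,BMR2,EOT}. Leyvraz and
Ruffo~\cite{LR,LR2} derived formally that $S_m$ and $S_c$ are the max--min and
the min--max of $\lambda\epsilon-\Psi(\lambda,m)$, where $\Psi$ is an
analytic Landau function. They argued that lattice models with $\alpha<d$
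have such a function because uniform profiles dominate, and should therefore
display inequivalence.

Later work left both steps incomplete. Campa~\cite{Campa} matched the
max--min formula with large deviation theory for Hamiltonians with a kinetic
term that depend on finitely many averages. For $\alpha>0$, however,
Mori~\cite{Mori} showed that uniform profiles need not dominate at fixed
energy. His exact formula involves all profiles, and its reduction to the
total magnetization is only an upper bound. As to inequivalence, the general
theory~\cite{EHT,Touchette} allows two outcomes at a first order transition.
Either $S_m$ is not concave, or it is affine and equal to $S_c$, as in
short-range systems. The classification of Ref.~\cite{BB} concerns generic
singularities and does not decide the matter for a given Hamiltonian.

In this paper we complete both steps for ferromagnets with a one-component
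spin. Theorem~\ref{th:landau} gives an exact analytic Landau function for
every $\alpha<d$. Theorem~\ref{th:criterion}, the main result, excludes the
affine outcome with no genericity assumption. Theorem~\ref{th:limit} gives
the entropy and the specific heat of the inhomogeneous phase as
$\alpha\to d$. We consider positive temperatures, and always take the
thermodynamic limit first.

\section{Mean-field Structure of Long-range Models}
In this section we define the models and construct their Landau function.
Let $\Omega$ be either a bounded open subset of $\RR^d$ with unit volume and
boundary of measure zero, or the unit torus. On the torus, $|x-y|$ may be the
shortest distance or the chord distance. The $N$ sites are the points
$k\in{\mathbb Z}^d$ of $L\Omega$. The spins take values in a finite set
$X\subset\RR$ with $|X|\ge2$, and
\begin{equation}
H=-\frac1{2N}\sum_{k\ne l}K\Big(\frac kL,\frac lL\Big)s_ks_l+\sum_kV(s_k),
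\qquad K(x,y)=\frac{c_\alpha}{|x-y|^{\alpha}}.
\label{eq:H}
\end{equation}
Here $0\le\alpha<d$, $V$ is arbitrary, and $c_\alpha$ is fixed by
$\iint_{\Omega^2}K=1$. This is the model of Ref.~\cite{LR} with the
attractive sign. We write $k_0=\inf K>0$, $w=(\max X-\min X)/2$, and $a$ for
the smallest spacing in $X$.

A {\it profile} $p$ assigns measurably to each $x\in\Omega$ a probability
$p(x,\cdot)$ on $X$. Denote by $m(x)$ its mean, by $\chi(x)\le w^2$ its
variance, by $v(x)$ the mean of $V$, and by $\sigma(x)=-\sum_sp\ln p$ its
entropy. Set
\[
E(p)=-\tfrac12\langle m,Km\rangle+\int v,\qquad \cS(p)=\int\sigma ,
\]
with the scalar product of $L^2(\Omega)$. The operator $K$ is compact on
$L^2$ and on $L^\infty$, being the norm limit of the operators with
continuous kernels $\min(K,t)$. The set of profiles is weakly compact in
$L^2$, $E$ is weakly continuous and $\cS$ is weakly upper semicontinuous.
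All the extrema over profiles below are therefore attained.

We start from the standard coarse-graining result~\cite{EHT,BBDR,Mori}:
\begin{align}
\varphi(\beta)&:=-\lim_{N\to\infty}\frac1N\ln Z_c(\beta)
=\min_p\,[\beta E(p)-\cS(p)],\label{eq:can}\\
S_m(\epsilon)&:=\lim_{\eta\to0}\lim_{N\to\infty}\frac1N
\ln\#\{|H/N-\epsilon|<\eta\}=\max_{E(p)=\epsilon}\cS(p).\label{eq:mic}
\end{align}
The inner limit in (\ref{eq:mic}) may be read as an upper or a lower limit.
(One approximates $K$ in $L^1$ by a kernel constant on pairs of cells. This
changes $H/N$ and $E$ uniformly little, and Stirling's formula then applies
in each cell.) Optimal profiles are called {\it equilibria}. The canonical
entropy is $S_c(\epsilon)=\inf_{\lambda\ge0}[\lambda\epsilon-\varphi(\lambda)]$,
and $S_m\le S_c$.

Let $\emin=\min E$, and let $\epsilon_\infty$ be the energy of the profile
$p\equiv1/|X|$. Mixing any other profile with this one strictly increases
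$\cS$. Hence, for $\emin<\epsilon\le\epsilon_\infty$,
\begin{equation}
S_m(\epsilon)=\max_{E(p)\le\epsilon}\cS(p)>0,
\label{eq:ineq}
\end{equation}
and every maximizer has energy exactly $\epsilon$.

We shall need second variations. If $\sum_sq(x,s)=0$, $|q|\le Cp$ and
$m_q=\sum_ssq$, then at $t=0$
\begin{equation}
\frac{d^2}{dt^2}\cS(p+tq)=-\int\sum_s\frac{q^2}{p},\qquad
\frac{d^2}{dt^2}E(p+tq)=-\langle m_q,Km_q\rangle .
\label{eq:second}
\end{equation}
The choice $q=f(x)(s-m(x))p(x,s)$ gives $m_q=\chi f$ and
$\sum_sq^2/p=\chi f^2$. A local minimum of $\lambda E-\cS$ thus satisfies
\begin{equation}
\lambda\langle\chi f,K\chi f\rangle\le\int\chi f^2
\qquad\mbox{for all bounded }f.
\label{eq:stable}
\end{equation}

Let $\kappa_1\ge\kappa_2\ge\dots$ be the positive eigenvalues of $K$,
followed by zeros if they are finite in number, and let $\psi_j$ be
corresponding orthonormal eigenfunctions. Those with $\kappa_j>0$ are
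bounded, by repeated use of Young's inequality. Given $B>0$, let $n\ge1$ be
the least integer with
\begin{equation}
B\,w^2\kappa_{n+1}<1 .
\label{eq:n}
\end{equation}
For $0\le\lambda\le B$ and $u\in\RR^n$ define
\begin{align}
E_u(p)&=E(p)+\tfrac12\sum_{j=1}^n\kappa_j
\big(u_j-\langle\psi_j,m\rangle\big)^2,\notag\\
\Psi(\lambda,u)&=\min_p\,[\lambda E_u(p)-\cS(p)].\label{eq:Psi}
\end{align}
This is a Bogoliubov linearization (see e.g.~\cite{Bru}) of the first $n$
modes. The other modes are eliminated by convexity, as in the reduction
method of Ref.~\cite{Amann}.

\begin{lem}\label{lem:analytic}
The minimum in (\ref{eq:Psi}) is attained at a unique profile, which has the
form
\begin{equation}
p_{\lambda,u}(x,s)\propto\exp\big[\lambda\big(h(x)s-V(s)\big)\big],
\qquad h\in L^\infty .
\label{eq:gibbs}
\end{equation}
Both $p_{\lambda,u}$ and $\Psi$ are real analytic on $[0,B]\times\RR^n$,
boundary included, and
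\begin{equation}
\partial_\lambda\Psi=E_u(p_{\lambda,u}),\qquad
\partial_{u_j}\Psi=\lambda\kappa_j
\big(u_j-\langle\psi_j,m_{\lambda,u}\rangle\big).
\label{eq:grad}
\end{equation}
\end{lem}

\begin{pf}
Let $R=K-\sum_{j\le n}\kappa_j\psi_j\langle\psi_j,\cdot\rangle$, so that
$R\le\kappa_{n+1}$. The part of $E_u$ quadratic in $p$ is
$-\frac12\langle m,Rm\rangle$. By the Cauchy--Schwarz inequality,
\[
m_q^2=\Big(\sum_s(s-m)q\Big)^2\le w^2\sum_sq^2/p .
\]
By (\ref{eq:second}) and (\ref{eq:n}), $\lambda E_u-\cS$ is then strictly
convex on every segment of profiles, and its minimizer is unique. A profile
is the minimizer if and only if it minimizes the functional obtained by
linearizing $E_u$ around it. This gives (\ref{eq:gibbs}) with
\begin{equation}
h=\sum_{j\le n}\kappa_ju_j\psi_j+R\,M_\lambda(h),
\label{eq:fixed}
\end{equation}
where $M_\lambda(h)$ is the mean spin in the distribution (\ref{eq:gibbs}).

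Equation (\ref{eq:fixed}) is analytic in
$(\lambda,u,h)\in\RR^{1+n}\times L^\infty$. Its linearization in $h$ is
$1-\lambda R\chi$, a compact perturbation of the identity on $L^\infty$. If
$f=\lambda R\chi f$, then
\[
\int\chi f^2=\lambda\langle\chi f,R\chi f\rangle
\le Bw^2\kappa_{n+1}\int\chi f^2 ,
\]
so $f=0$. The linearization is thus invertible, and the analytic implicit
function theorem applies. Finally, (\ref{eq:grad}) follows from the
stationarity of $p_{\lambda,u}$.\qed
\end{pf}

Since $\min_uE_u=E$, we have $\min_u\Psi(\lambda,u)=\varphi(\lambda)$. For
$0<\beta\le B$ the function $\Psi(\beta,\cdot)$ grows quadratically, and so
\[
Z_c(\beta)=e^{o(N)}\int_{\RR^n}\exp[-N\Psi(\beta,u)]\,du .
\]
This is the mean-field condition of Ref.~\cite{LR}, to exponential order and
with $n$ variables. It does not by itself determine $S_m$, which requires a
separate argument.

\begin{thm}\label{th:landau}
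Let $\emin<\epsilon_*\le\epsilon_\infty$, and choose
\begin{equation}
B>\max\Big\{\frac{2|X|}{k_0a^2S_m(\epsilon_*)^2},\;
\frac{\ln|X|}{\epsilon_*-\emin}\Big\}.
\label{eq:B}
\end{equation}
Then for all $\epsilon\in[\epsilon_*,\epsilon_\infty]$
\begin{align}
S_m(\epsilon)&=\max_{u\in\RR^n}\;\min_{0\le\lambda\le B}\,
[\lambda\epsilon-\Psi(\lambda,u)],\label{eq:maxmin}\\
S_c(\epsilon)&=\min_{0\le\lambda\le B}\;\max_{u\in\RR^n}\,
[\lambda\epsilon-\Psi(\lambda,u)],\label{eq:minmax}
\end{align}
and every microcanonical equilibrium is one of the profiles $p_{\lambda,u}$.
\end{thm}

\begin{pf}
We first replace the energy constraint by a penalty, in the spirit of the
generalized ensembles of Ref.~\cite{CETT}. We claim that
\begin{equation}
S_m(\epsilon)=\max_p\,[\cS(p)-B(E(p)-\epsilon)_+].
\label{eq:penalty}
\end{equation}
By (\ref{eq:ineq}), it is enough to exclude a maximizer with
$E(p)>\epsilon$. Such a maximizer has $\cS(p)\ge S_m(\epsilon_*)$ and is a
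local minimum of $BE-\cS$. Taking $f=1$ in (\ref{eq:stable}) and using
$K\ge k_0$ pointwise, we get $\int\chi\le1/(Bk_0)$. On the other hand,
$-p\ln p\le\sqrt{p(1-p)}$ and $\chi\ge\frac12a^2\sum_sp(1-p)$, so that
$\sigma^2\le2|X|\chi/a^2$. Hence
\[
S_m(\epsilon_*)^2\le\cS(p)^2\le\frac{2|X|}{k_0a^2B},
\]
contrary to (\ref{eq:B}). This proves (\ref{eq:penalty}).

Now fix $u$. Let $\hat\lambda$ minimize $\lambda\epsilon-\Psi(\lambda,u)$ on
$[0,B]$, and put $\hat p=p_{\hat\lambda,u}$. For every $p$,
\begin{equation}
\cS(p)-B(E_u(p)-\epsilon)_+\le\cS(p)-\hat\lambda(E_u(p)-\epsilon)
\le\hat\lambda\epsilon-\Psi(\hat\lambda,u).
\label{eq:chain}
\end{equation}
The second inequality is an equality exactly when $p=\hat p$. By
(\ref{eq:grad}), $E_u(\hat p)-\epsilon$ is zero if $0<\hat\lambda<B$,
nonpositive if $\hat\lambda=0$, and nonnegative if $\hat\lambda=B$. The first
inequality is therefore also an equality at $\hat p$, and
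\[
\max_p\,[\cS(p)-B(E_u(p)-\epsilon)_+]
=\min_{0\le\lambda\le B}[\lambda\epsilon-\Psi(\lambda,u)].
\]
Maximizing over $u$ and using (\ref{eq:penalty}) gives (\ref{eq:maxmin}).
If $p$ is an equilibrium and $u_j=\langle\psi_j,m\rangle$, then $p$ maximizes
the left side of (\ref{eq:chain}), so $p=\hat p$.

Finally, for $\lambda>B$ we have
$\lambda\epsilon-\varphi(\lambda)\ge\lambda(\epsilon-\emin)>\ln|X|=-\varphi(0)$.
Such $\lambda$ do not contribute to $S_c$, which gives (\ref{eq:minmax}).\qed
\end{pf}

We note two consequences.
\begin{enumerate}
\item
{\it On $[\epsilon_*,\epsilon_\infty]$, $S_m$ is Lipschitz continuous and is
analytic except at finitely many energies.} The Lipschitz constant $B$ is
read off from (\ref{eq:maxmin}). In that formula $u$ may be restricted to the
cube $|u_j|\le\max_X|s|$. Maxima and minima of an analytic function over
compact boxes are definable in the o-minimal structure $\RR_{\rm an}$, and a
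function of one variable definable in $\RR_{\rm an}$ is analytic outside a
finite set~\cite{DM}. Microcanonical transitions can thus accumulate only at
the ground state energy.

\item
As $\alpha\to0$, $K$ tends in norm to an operator of rank one, so
$\kappa_2\to0$. For a fixed $\epsilon_*$ above the ground state energy at
$\alpha=0$, the right side of (\ref{eq:B}) stays bounded, because uniform
profiles have the same energy for all $\alpha$. A single order parameter, as
proposed in Ref.~\cite{LR}, is therefore enough for small $\alpha$, even with
free boundaries.
\end{enumerate}

\section{First Order Transitions and Ensemble Inequivalence}
We now come to the criterion for inequivalence. By (\ref{eq:can}) and
compactness, $\varphi'(\beta+)$ and $\varphi'(\beta-)$ are the least and the
greatest energy of a canonical equilibrium. There is a {\it first order
transition} at $\beta$ when they differ. The obstacle to inequivalence is a
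continuum of equilibria whose energies fill the interval between them.
Analyticity excludes such a continuum when there is one order parameter
(compare Ref.~\cite{BKL}), but an analytic function of several variables can
have a curve of minima. We exclude this by using the sign of the interaction.
The idea is borrowed from monotone dynamical systems, where analyticity
forbids ordered arcs of stationary points~\cite{Jiang,Hirsch}.

\begin{thm}\label{th:criterion}
For every model (\ref{eq:H}) and every $\beta>0$, the canonical equilibria
are finite in number. Let $\epsilon_1<\dots<\epsilon_r$ be their distinct
energies. Then $S_m(\epsilon_i)=S_c(\epsilon_i)$ for all $i$, while
\begin{equation}
S_m(\epsilon)<S_c(\epsilon)\qquad
\mbox{for all }\epsilon\in(\epsilon_i,\epsilon_{i+1}),\quad 1\le i<r.
\label{eq:strict}
\end{equation}
Each of these intervals contains an interval of negative specific heat or a
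downward jump of the temperature. The two entropies differ somewhere in
$(\emin,\epsilon_\infty)$ if and only if there is a first order transition.
\end{thm}

\begin{pf}
Construct $\Psi$ with some $B>\beta$. Let $U$ be the compact set of
minimizers of $\Psi(\beta,\cdot)$. Minimizing $\beta E_u(p)-\cS(p)$ jointly
in $(u,p)$ shows that $u\mapsto p_{\beta,u}$ is a bijection from $U$ onto the
canonical equilibria.

We use the Perron--Frobenius property: if a symmetric operator $T$ has a
strictly positive kernel, a maximizer $f$ of $\langle f,Tf\rangle/\|f\|^2$
has a strict constant sign. Indeed, if $f$ changed sign then $|f|$ would do
better, and strictness follows from the eigenvalue equation. In particular
we may take $\psi_1>0$.

{\it Step 1: at a point of $U$, every null vector $z\ne0$ of the Hessian of
$\Psi(\beta,\cdot)$ has $z_1\ne0$.} Let $\dot m$ be the derivative of
$m_{\beta,u}$ in the direction $z$. By (\ref{eq:grad}),
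$z_j=\langle\psi_j,\dot m\rangle$ for all $j\le n$, so $\dot m\ne0$.
Differentiating (\ref{eq:fixed}) gives
\[
\dot m=\beta\chi\Big(\sum_{j\le n}\kappa_jz_j\psi_j+R\dot m\Big)
=\beta\chi K\dot m .
\]
Here $\chi$ is bounded away from zero, by (\ref{eq:gibbs}). Thus
$\chi^{-1/2}\dot m$ is an eigenfunction of $T=\beta\chi^{1/2}K\chi^{1/2}$
with eigenvalue one. Since (\ref{eq:stable}) says that $T\le1$, the function
$\dot m$ has a strict constant sign. Hence
$z_1=\langle\psi_1,\dot m\rangle\ne0$.

{\it Step 2: $U$ is finite.} Otherwise its accumulation points form a
nonempty compact set. Choose one, $u^*$, with the largest first coordinate.
The Hessian at $u^*$ is nonnegative. By Step 1 it is positive definite in the
variables $u'=(u_2,\dots,u_n)$. Near $u^*$, the solutions of
$\partial_{u'}\Psi=0$ therefore form an analytic curve $u'=\gamma(u_1)$,
which contains all nearby points of $U$. (For $n=1$ the curve is the $u_1$
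axis.) The analytic function $\Psi(\beta,u_1,\gamma(u_1))$ equals
$\varphi(\beta)$ at points accumulating at $u_1^*$, so it is constant. A whole
arc on both sides of $u^*$ then lies in $U$. This produces accumulation
points with $u_1>u_1^*$, a contradiction.

{\it Step 3: the entropies.} Comparison with $p\equiv1/|X|$ gives
$\epsilon_r\le\epsilon_\infty$. Also $\epsilon_1>\emin$, because by
(\ref{eq:second}) a profile with $\chi>0$ cannot minimize $E$. For
$\epsilon\in[\epsilon_1,\epsilon_r]=[\varphi'(\beta+),\varphi'(\beta-)]$,
concavity of $\varphi$ gives $S_c(\epsilon)=\beta\epsilon-\varphi(\beta)$.
By (\ref{eq:can}) and (\ref{eq:mic}), $S_m(\epsilon)$ reaches this value
exactly when some canonical equilibrium has energy $\epsilon$. This proves
the equality at the $\epsilon_i$ and (\ref{eq:strict}).

On $[\epsilon_i,\epsilon_{i+1}]$, the function $S_m$ is continuous,
nondecreasing and piecewise analytic, and it lies below its chord. It is
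therefore not concave. Either $S_m''>0$ on an interval, where the specific
heat $-S_m'^2/S_m''$ is negative, or the inverse temperature $S_m'$ jumps
upwards.

The converse is standard~\cite{EHT}. Suppose there is no first order
transition, and let $\emin<\epsilon<\epsilon_\infty=\varphi'(0+)$. The
infimum defining $S_c(\epsilon)$ is attained at some $\beta>0$ with
$\varphi'(\beta)=\epsilon$. The equilibria at this $\beta$ have energy
$\epsilon$, so $S_m(\epsilon)=S_c(\epsilon)$.\qed
\end{pf}

\section{Models with Nearly Integrable Interactions}
In this section we find how the inequivalence disappears when
$\delta=d-\alpha$ tends to zero. Let $X=-X$ and let $V$ be even. For a
probability $\nu$ on $X$, write $e(\nu)=v-m^2/2$ for its energy at
$\alpha=0$. We assume that the model with $\alpha=0$ has a first order
order--disorder transition. Precisely, for some $\bar\beta>0$ the function
$\bar\beta e-\sigma$ attains its minimum $\bar\varphi$ at exactly three
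points $\nu_0,\nu_{\pm\mu}$, with means $0,\pm\mu$, where $\mu>0$, and
\[
\ell=e(\nu_0)-e(\nu_\mu)>0 .
\]
The standard example is the Blume--Capel model, $X=\{0,\pm1\}$ and
$V=\Delta s^2$, on its first order line
$\frac13\ln4<\Delta<\frac12$~\cite{BMR,EOT}. We parametrize the coexistence
region by $\epsilon=e(\nu_0)-\theta\ell$ with $0<\theta<1$.

We treat two geometries. The first is the ball of unit volume in any
dimension, which for $d=1$ is the open chain. The second is the ring, with
$d=1$ and the chord distance $\pi^{-1}|\sin\pi(x-y)|$. Define
\begin{equation}
g(\theta)=\frac\theta d\ln\frac1\theta\quad\mbox{(ball)},\qquad
g(\theta)=\int_0^\theta\ln\cot\frac{\pi y}2\,dy\quad\mbox{(ring)}.
\label{eq:g}
\end{equation}
In both cases $g(0)=g(1)=0$. The second derivative $g''$ is $-1/(d\theta)$
for the ball and $-\pi/\sin\pi\theta$ for the ring.

\begin{thm}\label{th:limit}
Let $I\subset(0,1)$ be a compact interval and $A=\bar\beta\mu^2/2$. As
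$\delta\to0$, uniformly for $\theta\in I$,
\begin{align}
S_c(\epsilon)-S_m(\epsilon)&=\delta A\,g(\theta)+o(\delta),\label{eq:gap}\\
S_m'(\epsilon\pm)&=\bar\beta+\delta A\,g'(\theta)/\ell+o(\delta).
\label{eq:temp}
\end{align}
For all small $\delta$, $S_m$ is strictly convex on this energy range, and
the specific heat $C$ is negative at every point of it where $S_m$ is
analytic. Moreover,
\begin{equation}
(d-\alpha)\,C\longrightarrow-\frac{2\bar\beta\ell^2}{\mu^2|g''(\theta)|}
\qquad\mbox{in }L^1(I).
\label{eq:C}
\end{equation}
\end{thm}

\begin{pf}
Put $W=\bar\beta e-\sigma-\bar\varphi\ge0$ and
$D(m)=\|m\|^2-\langle m,Km\rangle$. Then
\begin{equation}
E=\int e(p)+\tfrac12D(m),\qquad
\bar\beta E-\cS-\bar\varphi=\int W(p)+\tfrac12\bar\beta D(m).
\label{eq:split}
\end{equation}
Let $\Omega_\theta$ be the centred ball or arc of volume $\theta$, and let
$1_\theta$ be its indicator function.

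{\it Step 1: the form $D$.} We have $D=c_\alpha P_\delta$, where
\begin{equation}
P_\delta(m)=\iint_{\Omega^2}\rho+\int_\Omega b_\delta m^2,\qquad
\rho(x,y)=\frac{(m(x)-m(y))^2}{2|x-y|^{d-\delta}},
\label{eq:P}
\end{equation}
and $b_\delta=(1-K1)/c_\alpha$. Let $\omega$ be the area of the unit sphere
of $\RR^d$, with $\omega=2$ for $d=1$. On the ring, $b_\delta=0$ and
$1/c_\alpha=\omega/\delta+O(1)$. For the ball, of diameter $d_\Omega$, set
\[
r_\delta(x)=\int_{y\notin\Omega,\;|x-y|<d_\Omega}|x-y|^{\delta-d}\,dy .
\]
Then $K1/c_\alpha=\omega d_\Omega^{\,\delta}/\delta-r_\delta$. Integrating
over $\Omega$ gives
$1/c_\alpha=\omega d_\Omega^{\,\delta}/\delta-\int r_\delta$, so
$b_\delta=r_\delta-\int r_\delta$. Uniformly in small $\delta$, $r_\delta(x)$
is bounded by a multiple of $\ln[d_\Omega/{\rm dist}(x,\partial\Omega)]$.
Hence again $c_\alpha/\delta\to1/\omega$, and $b_\delta\to b_0$ in $L^1$.
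The convergence also holds in $C^2$ on compact subsets of $\Omega$, because
$\nabla r_\delta(x)=\int_{\partial\Omega}|x-y|^{\delta-d}\,{\bf n}(y)\,dS(y)$,
with ${\bf n}$ the outer normal.

Formula (\ref{eq:P}) thus defines $P_0$ as well. This form is closely related
to the logarithmic Laplacian~\cite{CW} and to the $0$-fractional
perimeter~\cite{DNP}. For uniformly bounded $m_\delta$, the values
$P_\delta(m_\delta)$ are bounded below, and Fatou's lemma gives
\begin{equation}
\liminf_{\delta\to0}P_\delta(m_\delta)\ge P_0(m)
\qquad\mbox{if }m_\delta\to m\mbox{ a.e.}
\label{eq:fatou}
\end{equation}
In the ball, scaling gives $D(1_\theta)=\theta-\theta^{1+\delta/d}$. On the
ring,
\[
D(1_\theta)=2c_\alpha\int_0^{1/2}\Big(\frac\pi{\sin\pi z}\Big)^{\alpha}
\min(z,\theta,1-\theta)\,dz .
\]
In both cases $D(1_\theta)/\delta\to g(\theta)$ uniformly on $[0,1]$. By
(\ref{eq:fatou}), $P_0(1_\theta)$ is finite. Dominated convergence then gives
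$P_0(1_\theta)=\omega g(\theta)$.

{\it Step 2: symmetric equilibria.} In either ensemble an equilibrium has the
form (\ref{eq:gibbs}). At the given $\lambda$, the distribution $p(x,\cdot)$
is therefore determined by its mean $m(x)$, and $\sigma$ and $v$ are even
functions of this mean. Replace $m$ by the symmetric decreasing rearrangement
of $|m|$. This preserves $\cS$ and $\int v$. It does not decrease
$\langle m,Km\rangle$, by the Riesz rearrangement inequality~\cite{LL} and its
analogue on the circle~\cite{BT}. In view of (\ref{eq:ineq}), the new profile
is again an equilibrium. We work with such equilibria from now on.

Suppose that $\int W(p_\delta)\to0$ along a sequence of them, with
$\delta\to0$. By Helly's selection theorem, a subsequence of $m_\delta$
converges a.e., and we may also assume $W(p_\delta)\to0$ a.e. The limit of
$m_\delta$ is symmetric decreasing and takes only the values $\mu$ and $0$.
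Thus, for some $\theta'\in[0,1]$,
\begin{equation}
p_\delta\to\nu_\mu\ \mbox{ a.e. in }\Omega_{\theta'},\qquad
p_\delta\to\nu_0\ \mbox{ a.e. outside }\Omega_{\theta'}.
\label{eq:droplet}
\end{equation}

{\it Step 3: the canonical entropy.} Uniform profiles have $D=0$, so
$\varphi(\lambda)\le\lambda e(\nu)-\sigma(\nu)$ for every $\nu$. Average this
over $\nu_0$ and $\nu_\mu$ with weights $1-\theta$ and $\theta$. Together with
the definition of $S_c$, this gives
\[
\bar\beta\epsilon-\bar\varphi\le S_c(\epsilon)
\le\bar\beta\epsilon-\varphi(\bar\beta).
\]
For canonical equilibria at $\bar\beta$, the second expression in
(\ref{eq:split}) equals $\varphi(\bar\beta)-\bar\varphi\le0$, so that
$\int W=O(\delta)$. By (\ref{eq:droplet}), (\ref{eq:fatou}) and $g\ge0$, we
get $\liminf(\varphi(\bar\beta)-\bar\varphi)/\delta\ge0$. Hence
$S_c(\epsilon)=\bar\beta\epsilon-\bar\varphi+o(\delta)$, uniformly in $\theta$.

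{\it Step 4: the microcanonical entropy.} To prove an estimate uniformly on
$I$, it suffices to take any sequence $\delta\to0$,
$\theta_\delta\to\theta\in I$, and to prove it along a subsequence. Let
$\epsilon_\delta$ be the corresponding energies and $p_\delta$ the
microcanonical equilibria. By (\ref{eq:split}),
\[
\Gamma_\delta:=\bar\beta\epsilon_\delta-\bar\varphi-S_m(\epsilon_\delta)
=\int W(p_\delta)+\tfrac12\bar\beta c_\alpha P_\delta(m_\delta).
\]
The trial profile equal to $\nu_\mu$ in $\Omega_y$ and to $\nu_0$ outside has
$W=0$ and energy $e(\nu_0)-y\ell+\frac12\mu^2D(1_y)$. By continuity, this
energy equals $\epsilon_\delta$ for some $y=\theta_\delta+O(\delta)$.
Therefore $\limsup\Gamma_\delta/\delta\le Ag(\theta)$.

It follows that $\int W(p_\delta)$ and $D(m_\delta)$ are $O(\delta)$. Thus
(\ref{eq:droplet}) holds along a subsequence, and the first identity in
(\ref{eq:split}) forces $\theta'=\theta$. Now (\ref{eq:fatou}) gives
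$\liminf\Gamma_\delta/\delta\ge Ag(\theta)$. With Step 3, this proves
(\ref{eq:gap}).

Since the two bounds agree, we also have
$P_\delta(m_\delta)\to P_0(\mu1_\theta)$. The nonnegative integrands
$\rho_\delta$ in (\ref{eq:P}) thus converge a.e., and their integrals converge
to the integral of the limit $\rho_0$. By Scheff\'e's lemma,
\begin{equation}
\rho_\delta\to\rho_0\quad\mbox{in }L^1(\Omega^2).
\label{eq:scheffe}
\end{equation}

{\it Step 5: convexity.} We vary the size of the ordered droplet. Define
$\tau(x)$ by $x\in\partial\Omega_{\tau(x)}$, and choose
$\zeta\in C_c^\infty(0,1)$ with $\zeta(\theta)=1$. For small $|t|$, let
$\Phi_t$ be the radial diffeomorphism of $\Omega$ given by
$\tau\mapsto\tau+t\zeta(\tau)$. It maps $\Omega_\theta$ onto
$\Omega_{\theta+t}$, and its Jacobian $J_t=1+t\zeta'(\tau)$ is affine in $t$.

Let $E_\delta(t)$ and $\cS_\delta(t)$ be the energy and the entropy of
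$p_\delta\circ\Phi_t^{-1}$. By a change of variables, $\cS_\delta(t)$ and the
term $\int e$ in (\ref{eq:split}) are exactly affine in $t$. By
(\ref{eq:droplet}), their slopes tend to
$\sigma(\nu_\mu)-\sigma(\nu_0)=-\bar\beta\ell$ and to $-\ell$, respectively.
The remaining part of $E_\delta(t)$ is $c_\alpha/2$ times
\[
P_\delta(m_\delta\circ\Phi_t^{-1})=\iint\rho_\delta\,G_t
+\int(b_\delta\circ\Phi_t)\,m_\delta^2J_t ,
\]
where
\[
G_t(x,y)=J_t(x)J_t(y)
\Big(\frac{|x-y|}{|\Phi_t(x)-\Phi_t(y)|}\Big)^{\alpha}.
\]
View the ring as a circle in the plane, so that distances are Euclidean in
both geometries. The vector $(\Phi_t(x)-\Phi_t(y))/|x-y|$ is bounded away from
zero, and it is bounded together with its $t$-derivatives. Hence $G_t$ and its
first two $t$-derivatives are bounded and converge uniformly as
$\alpha\to d$. In the second integral, the dependence on $t$ is confined to a
compact subset of $\Omega$. By (\ref{eq:scheffe}) and Step 1,
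\[
P_\delta(m_\delta\circ\Phi_t^{-1})\longrightarrow
P_0(\mu1_{\theta+t})=\mu^2\omega\,g(\theta+t)
\]
in $C^2$ as a function of $t$ near zero. Consequently
\[
E_\delta'(0)\to-\ell,\qquad
E_\delta''(0)/\delta\to\tfrac12\mu^2g''(\theta).
\]
For small $\delta$ we can thus invert $E_\delta$ near $t=0$. The smooth
function $F_\delta=\cS_\delta\circ E_\delta^{-1}$ satisfies $F_\delta\le S_m$,
with equality at $\epsilon_\delta$. Moreover,
\[
F_\delta''(\epsilon_\delta)
=-\frac{\cS_\delta'(0)\,E_\delta''(0)}{E_\delta'(0)^3}
=\delta\Big(\frac{A|g''(\theta)|}{\ell^2}+o(1)\Big).
\]
The sequence was arbitrary. We conclude that for small $\delta$, throughout
the range $\theta\in I$, we have $S_m'(\epsilon-)\le S_m'(\epsilon+)$, and at
the points of analyticity
\begin{equation}
S_m''(\epsilon)/\delta\ge A|g''(\theta)|/\ell^2-o(1)
\label{eq:lower}
\end{equation}
uniformly. Since $S_m$ has finitely many analytic pieces, it is strictly
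convex on this range.

{\it Step 6: temperature and specific heat.} On an interval slightly larger
than $I$, the convex functions $(S_m-\bar\beta\epsilon+\bar\varphi)/\delta$
converge to the smooth function $-Ag$. Their one-sided derivatives therefore
converge uniformly on $I$, which is (\ref{eq:temp}). With (\ref{eq:lower}),
this shows that $C=-S_m'^2/S_m''$ is negative.

The integral of $S_m''/\delta$ over the energy range is at most the increment
of $S_m'/\delta$, since the jumps are nonnegative. By (\ref{eq:temp}), this
increment tends to $\int A|g''|\ell^{-2}\,d\epsilon$. Together with the lower
bound (\ref{eq:lower}), this gives $S_m''/\delta\to A|g''|/\ell^2$ in $L^1$.
These functions are bounded away from zero, so their reciprocals also converge
in $L^1$. Since $S_m'\to\bar\beta$ uniformly, (\ref{eq:C}) follows.\qed
\end{pf}

We close with three remarks.
\begin{enumerate}
\item
The microscopic model enters only through $\bar\beta$, $\mu$ and $\ell$. In
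the ball, for instance, the result reads
\[
S_c-S_m\simeq\frac{\bar\beta\mu^2}{2}\Big(1-\frac\alpha d\Big)\,
\theta\ln\frac1\theta,\qquad
C\simeq-\frac{2\bar\beta\ell^2}{\mu^2}\,\frac{\theta}{1-\alpha/d}.
\]
In the infinite-range Blume--Capel model, the negative specific heat branch
disappears at large $\Delta$ and only a temperature jump remains~\cite{BMR2}.
Theorem~\ref{th:limit} shows that for these same $\Delta$ it returns when
$\alpha$ is close to $d$, and covers any prescribed compact part of the
coexistence region.

\item
Uniform profiles can only reach the entropy of the model with $\alpha=0$. By
Theorem~\ref{th:criterion}, this lies below $\bar\beta\epsilon-\bar\varphi$
by an amount independent of $\alpha$. For small $\delta$ every microcanonical
equilibrium with $\theta\in I$ is therefore inhomogeneous, also on the ring.
Equations (\ref{eq:gap})--(\ref{eq:C}) thus describe a phase of the kind
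whose existence was shown in Ref.~\cite{Mori}.

\item
The proof of Theorem~\ref{th:criterion} uses both the positivity of $K$ and
the fact that the spin has one component. We make no claim for vector spins
or for couplings of both signs.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Thirring} P. Hertel and W. Thirring, Ann. Phys. 63 (1971) 520.
\bibitem{Gross} D.H.E. Gross and E. Votyakov, Eur. Phys. J. B 15 (2000) 115.
\bibitem{BMR} J. Barr\'e, D. Mukamel and S. Ruffo, Phys. Rev. Lett. 87 (2001)
030601.
\bibitem{BMR2} J. Barr\'e, D. Mukamel and S. Ruffo, Ensemble inequivalence in
mean-field models of magnetism, arXiv:cond-mat/0209357.
\bibitem{EOT} R.S. Ellis, P. Otto and H. Touchette, Ann. Appl. Probab. 15
(2005) 2203.
\bibitem{LR} F. Leyvraz and S. Ruffo, Ensemble inequivalence: a formal
approach, arXiv:cond-mat/0112131.
\bibitem{LR2} F. Leyvraz and S. Ruffo, J. Phys. A 35 (2002) 285.
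\bibitem{Campa} A. Campa, On the computation of the entropy in the
microcanonical ensemble for mean-field-like systems, arXiv:cond-mat/0603744.
\bibitem{Mori} T. Mori, Microcanonical analysis of exactness of the mean-field
theory in long-range interacting systems, arXiv:1111.1046.
\bibitem{EHT} R.S. Ellis, K. Haven and B. Turkington, J. Stat. Phys. 101
(2000) 999.
\bibitem{Touchette} H. Touchette, J. Stat. Phys. 159 (2015) 987.
\bibitem{BB} F. Bouchet and J. Barr\'e, J. Stat. Phys. 118 (2005) 1073.
\bibitem{BBDR} J. Barr\'e, F. Bouchet, T. Dauxois and S. Ruffo, J. Stat. Phys.
119 (2005) 677.
\bibitem{Bru} J.-B. Bru, W. de Siqueira Pedra and A.O. Lopes, Abstract theory
of Bogoliubov linearizations with application to nonlinear thermodynamic
formalism, arXiv:2605.23576.
\bibitem{Amann} H. Amann, Math. Z. 169 (1979) 127.
\bibitem{CETT} M. Costeniuc, R.S. Ellis, H. Touchette and B. Turkington,
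J. Stat. Phys. 119 (2005) 1283.
\bibitem{DM} L. van den Dries and C. Miller, Duke Math. J. 84 (1996) 497.
\bibitem{BKL} J. Buzzi, B. Kloeckner and R. Leplaideur, Nonlinear
thermodynamical formalism, arXiv:2002.00576.
\bibitem{Jiang} J.-F. Jiang and S.-X. Yu, J. Math. Anal. Appl. 202 (1996) 349.
\bibitem{Hirsch} M.W. Hirsch, Chain transitive sets for smooth strongly
monotone dynamical systems, arXiv:1204.1703.
\bibitem{CW} H. Chen and T. Weth, Comm. Partial Differential Equations 44
(2019) 1100.
\bibitem{DNP} L. De Luca, M. Novaga and M. Ponsiglione, The $0$-fractional
perimeter between fractional perimeters and Riesz potentials,
arXiv:1906.06303.
\bibitem{LL} E.H. Lieb and M. Loss, Analysis, 2nd ed. (AMS, Providence, 2001),
Theorem 3.7.
\bibitem{BT} A. Baernstein II and B.A. Taylor, Duke Math. J. 43 (1976) 245.
\end{thebibliography}
\end{document}
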